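\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{length}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
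\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{The Stable Range in the Homology of Graph Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Betti numbers of the braid groups $B_nG$ of a graph $G$ are eventually polynomial in $n$, and Ramos showed that for a tree they are polynomial from $n=0$ on. We determine where polynomiality begins for every graph. Let $\sigma_G$ be the largest first Betti number of a union of three forests in $G$, after smoothing the vertices of degree two. Over any field, the $i$-th Betti number is polynomial for $n\geq\min\{2i,\sigma_G\}$, and the top Betti number becomes polynomial exactly at $n=\sigma_G$. The bound is attained for all values of $i$ and $\sigma_G$. The same range holds for integral torsion, and the $i$-th homology is generated under edge stabilization by classes on at most $2i$ points.
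\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statements of the main theorems}

A stability theorem for configuration spaces has two parts: a description of the behavior for many points, and a range in which that description is valid. For an open manifold, the homology in a fixed degree is eventually constant \cite{McD}. For a graph it is eventually polynomial. This paper is about the range in which it is polynomial.

By a \textbf{graph} we mean a finite connected CW complex $G$ of dimension one, with loops and multiple edges allowed. A vertex $v$ is \textbf{essential} if its degree $\mu(v)$ is at least $3$. We assume throughout that $G$ has an essential vertex and no vertex of degree $2$. Up to homeomorphism, this excludes only the interval and the circle. Let $N_G$ be the number of essential vertices and $E$ the number of edges. The space $\UConf_n(G)$ of $n$-element subsets of $G$ is aspherical \cite{Ab}, so its homology is that of the braid group $B_nG:=\pi_1(\UConf_n(G))$. This homology vanishes above degree $N_G$.

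Ramos \cite[Theorem A]{R} proved that if $G$ is a tree, then $\dim_\Q H_i(B_nG;\Q)$ is a polynomial in $n$ for all $n\geq0$, and he found its degree. An, Drummond-Cole and Knudsen proved that for every graph and every field $\F$, the function $n\mapsto\dim_\F H_i(B_nG;\F)$ is polynomial for large $n$. They determined its degree and leading term \cite{ADK2,ADK3}, and asked for the stable range \cite[Section 1.1]{ADK3}. Accordingly, we set
\[
n_i(G):=\min\{n_0\geq0\mid \dim_\F H_i(B_nG;\F)\text{ is polynomial for }n\geq n_0\}.
\]
The number $n_1(G)$ can be read off from the work of Ko and Park \cite{KP}, and this also settles graphs with two essential vertices. An and Kim \cite{AKi} extended the equality $n_i(G)=0$ from trees to trees with loops attached. Drummond-Cole \cite{D} computed $n_i(G)$ for graphs with at most nine edges. To our knowledge, no bound independent of $G$ was known for any $i\geq2$.

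The stable range turns out to be governed by the following invariant:
\[
\sigma_G:=\max\{\beta_1(H)\mid H\subseteq G\text{ is a union of three forests}\},
\]
where $\beta_1$ is the first Betti number. Note that $\sigma_G\leq\min\{\beta_1(G),2N_G-2\}$.

\begin{thmab}\label{main}
Let $G$ be a graph, and take coefficients in any field.
\begin{enumerate}
\item For every $i\geq0$ we have $n_i(G)\leq\min\{2i,\sigma_G\}$.
\item In the top degree we have $n_{N_G}(G)=\sigma_G$.
\item For all $i\geq1$ and $s\geq0$ there is a graph $G'$ with $\sigma_{G'}=s$ and $n_i(G')=\min\{2i,s\}$ over every field.
\end{enumerate}
\end{thmab}

Thus, for every graph and every field, all of the Betti numbers are polynomial for $n\geq n_0$ if and only if $n_0\geq\sigma_G$. Here are three special cases.

\begin{corab}\label{cases}
Let $G$ be a graph and $\F$ a field.
\begin{enumerate}
\item All Betti numbers of $B_nG$ are polynomial for all $n\geq0$ if and only if every cycle of $G$ is a loop.
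\item If $G$ is a union of three forests, for instance if it is simple and planar, then $\max_in_i(G)=\beta_1(G)$ and
\[
\sum_{n\geq0}\dim_\F H_{N_G}(B_nG;\F)\,t^n=\frac{\prod_{v\text{ essential}}\big((1-t)^{\mu(v)-1}-1+(\mu(v)-1)t\big)}{(1-t)^E}.
\]
\item If $G$ has three edge-disjoint spanning trees, then $\max_in_i(G)=2N_G-2$.
\end{enumerate}
\end{corab}

The ``if'' direction of (1) is the theorem of Ramos and An--Kim. Part (3) applies to a path with every edge tripled. Hence the stable range is not bounded by $N_G$ plus a constant, and it is unbounded among graphs of circumference two. This answers questions in \cite[Introduction]{D} and \cite[Section 1.2]{AKi}.

These results come from a structure theorem. Let $S_G$ be the polynomial ring on the edges of $G$. It acts on $\cH_i:=\bigoplus_nH_i(B_nG)$ by edge stabilization \cite{ADK2}, and we call $n$ the \textbf{weight}. For trees, Ramos decomposed his version of this module into shifted squarefree monomial ideals. For general graphs we obtain a filtration instead.

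\begin{thmab}\label{structure}
Over an infinite field, $\cH_i$ has a finite filtration whose successive quotients have the form $(S_G/I)(-m)$, where $I$ is generated by linear forms and $i\leq m\leq2i$.
\end{thmab}

In particular, the Castelnuovo--Mumford regularity of $\cH_i$ is at most $2i$. An and Kim had asked whether it can be arbitrarily large for fixed $i$ \cite[Section 1.2]{AKi}. An \cite{An} recently found torsion of every order in the homology of graph braid groups, and our bounds apply to this torsion as well.

\begin{thmab}\label{integral}
Let $G$ be a graph, and take integer coefficients.
\begin{enumerate}
\item The group $\Tor_j^{S_G}(\cH_i,\Z)$ vanishes in weights above $2i+j$. In particular, $\cH_i$ is generated in weights at most $2i$.
\item For each prime $\ell$ and each $r\geq1$, the number of summands $\Z/\ell^r$ in $H_i(B_nG;\Z)$ is polynomial in $n$ for $n\geq\min\{2i,\sigma_G\}$.
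\end{enumerate}
\end{thmab}

The bound on generators is sharp. For a tree with at least $i$ essential vertices, $\cH_i$ is nonzero and begins in weight $2i$ \cite{R}.

\subsection{An outline of the proof}

The homology is computed by the reduced \'Swi\k{a}tkowski complex, which is a tensor product of two-term complexes, one for each essential vertex. After choosing a generic basis at each vertex, we filter this product by Koszul complexes on linear forms, and we group the pieces according to the span of those forms. Subcomplexes then have larger support than quotients, and genericity rules out embedded components. All connecting homomorphisms therefore vanish. This gives Theorem \ref{structure} and the bound $2i$.

For the bound $\sigma_G$ we partition the essential vertices. On a part $P$, the filtration misses the required bound $2|P|-2$ by at most one, and only in top homological degree. We correct it there, and check that the corrected filtrations can still be tensored together. Optimizing over partitions gives $\sigma_G$, by the formula of Nash-Williams for unions of forests. Finally, for an optimal partition the top homology is the tensor product of the top homologies of the parts. A local cohomology computation on each part then shows that the bound is attained.

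The closest algebraic precedents concern products of ideals of linear forms. Their regularity was studied by Conca and Herzog \cite{CH} and by Derksen and Sidman \cite{DS}. Conca and Tsakiris \cite{CT} resolved them using generic bases, linear quotients and a Dilworth truncation. Our use of generic bases and of a Dilworth truncation is modeled on theirs.

\subsection{An overview of the paper}

Section \ref{prelim} collects background on the \'Swi\k{a}tkowski complex, Hilbert series and forests. Sections \ref{setup}--\ref{upper} construct the filtrations and prove the upper bounds. Sections \ref{top} and \ref{sharp} prove sharpness, and Section \ref{integers} treats integer coefficients. Section \ref{concl} records what remains open.

\section{Preliminaries}\label{prelim}

\subsection{The \'Swi\k{a}tkowski complex}

Let $\Bbbk$ be a commutative ring of coefficients, and let $\E$ be the set of essential vertices of $G$. For $v\in\E$, let $W_v$ be the module of $\Bbbk$-linear combinations of half-edges at $v$ whose coefficients sum to zero. It is free of rank $w_v:=\mu(v)-1\geq2$. Sending each half-edge to its edge defines a map $\partial$ from $W_v$ to the linear forms of $S_G$. For $A\subseteq\E$, put
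\[
V_A:=\sum_{v\in A}\partial W_v,\qquad R_A:=\Sym(V_A),\qquad
C_A:=\bigotimes_{v\in A}\big(W_v\otimes R_A(-1)\xrightarrow{\ \partial\ }R_A\big).
\]
The tensor product is over $R_A$, and each factor lies in homological degrees $1$ and $0$. For $A=\E$ we write $V$, $R$ and $C$. When we tensor complexes defined over different rings $R_A$, we first extend scalars to a common one.

Consider the equivalence relation on edges generated by sharing an endpoint in $A$. Then $V_A$ consists of the combinations of edges whose coefficients sum to zero on each class. It is therefore a free direct summand of $V$, and its rank $f(A)$ does not depend on $\Bbbk$. The function $f$ is monotone and submodular, $f(A)\geq1$ for $A\neq\emptyset$, and $f(\E)=E-1$. Moreover $S_G=R[e]$ for any edge $e$.

The complex $C\otimes_RS_G$ is the reduced \'Swi\k{a}tkowski complex, which originates in \cite{Sw}.

\begin{theorem}[{\cite[Proposition 4.9]{ADK1}, \cite[Theorem 2.10]{ADK2}}]\label{adk}
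With coefficients in $\Bbbk$, there is an isomorphism of graded $S_G$-modules $\cH_i\cong H_i(C\otimes_RS_G)=H_i(C)\otimes_RS_G$.
\end{theorem}

\subsection{Hilbert series}

Suppose that $\Bbbk$ is Artinian and local. A finitely generated graded $R_A$-module $M$ has a Hilbert series $h(M):=\sum_n\len(M_n)t^n$. This is a rational function whose denominator is a power of $1-t$, and $\deg h(M)$ denotes its degree as a rational function. If $M\neq0$, then $\deg h(M)$ is the largest integer $n$ at which the Hilbert function and the Hilbert polynomial differ. The difference at $n$ equals
\begin{equation}\label{serre}
\sum_j(-1)^j\len H^j_\m(M)_n,
\end{equation}
where $\m$ is the ideal generated by $V_A$. See \cite[Chapter 4]{BH}.

Put $h_i:=h(H_i(C))$. By Theorem \ref{adk}, $h(\cH_i)=h_i/(1-t)$. Hence
\begin{equation}\label{range}
\len H_i(B_nG;\Bbbk)\text{ is polynomial for }n\geq n_0\iff n_0\geq\deg h_i.
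\end{equation}
Over a field, counting chains also gives
\begin{equation}\label{euler}
\sum_i(-1)^ih_i=\frac{\prod_{v\in\E}(1-w_vt)}{(1-t)^{E-1}}.
\end{equation}

\subsection{Forests and partitions}

For a partition $\cP$ of the vertices of a graph, let $e(\cP)$ be the number of edges joining different parts. The matroid union theorem of Nash-Williams says that, in a graph with $N$ vertices, the largest number of edges in a union of three forests is $\min_\cP\big(e(\cP)+3(N-|\cP|)\big)$; see \cite[Chapter 51]{Sch}. For $P\subseteq\E$, put
\[
\tau(P):=f(P)+2|P|-2.
\]

\begin{lemma}\label{sigma}
We have $\sigma_G=\min_\cP\sum_{P\in\cP}\tau(P)-(E-1)$, where $\cP$ runs over the partitions of $\E$.
\end{lemma}

\begin{proof}
The subgraph induced on $\E$ is connected and contains every cycle of $G$. A union of three forests in it can be made connected and spanning by adding bridges. Therefore
\[
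\sigma_G=\min_\cP\big(e(\cP)+3(N_G-|\cP|)\big)-(N_G-1).
\]
Neither this expression nor $\sum\tau(P)$ increases when a part is split into the components of the subgraph it induces. So we may assume that all parts induce connected subgraphs. Then $f(P)+1$ is the number of edges meeting $P$, and $\sum f(P)=E+e(\cP)-|\cP|$. Substituting this shows that the two expressions agree.
\end{proof}

Let $\E':=\{v\in\E\mid f(\{v\})\geq2\}$. For $A\subseteq\E'$, define
\[
g(A):=\min_\cP\sum_{P\in\cP}(f(P)-2),
\]
where $\cP$ runs over the partitions of $A$, and $g(\emptyset)=0$. We call a partition \textbf{optimal} if it attains the minimum. The function $g$ is the Dilworth truncation of the submodular function $f-2$, so it is submodular \cite[Chapter 48]{Sch}. It is also monotone, since deleting a vertex from a partition does not increase the sum. For a vector $\ba$ we write $\ba(B):=\sum_{v\in B}a_v$.

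\begin{lemma}\label{dilworth}
Let $A\subseteq\E'$.
\begin{enumerate}
\item There is $\ba\in\Z_{\geq0}^A$ with $\ba(A)=g(A)$ and $\ba(B)\leq g(B)$ for all $B\subseteq A$.
\item If $\cP$ is an optimal partition of $A$, then $g(P)=f(P)-2$ for all $P\in\cP$, and $\sum_{P\in\cP}g(P\cap B)\leq g(B)$ for all $B\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), order $A$, and let $a_v$ be the increase of $g$ when $v$ is added to its predecessors. For (2), a part with $g(P)<f(P)-2$ could be refined to lower the sum. Thus $g(A)=\sum g(P)$. Now enlarge $B$ to $A$ by adding the parts one at a time. Submodularity gives $g(A)-g(B)\leq\sum_P\big(g(P)-g(P\cap B)\big)$, which is the claim.
\end{proof}

\section{The proofs of the main theorems}

\subsection{The setup}\label{setup}

Until Section \ref{integers}, $\Bbbk$ is an Artinian local ring with infinite residue field $\bar\Bbbk$. A bar denotes reduction to $\bar\Bbbk$. Rings other than fields are needed only for Theorem \ref{integral}.

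Choose a basis $x_{v,1},\dots,x_{v,w_v}$ of each $W_v$, and put $\xi_{v,j}:=\partial x_{v,j}$. Since $\bar\Bbbk$ is infinite, we can make these choices so that every subfamily of the $\bar\xi_{v,j}$ has the largest possible rank. Then:
\begin{itemize}
\item[($*$)] If $\bar\xi_{v,j}$ lies in the span of a subfamily that omits the index $(v,j)$, then this span contains $\partial\bar W_v$.
\end{itemize}
Indeed, otherwise a different choice of $x_{v,j}$ would raise a rank.

\begin{definition}
Let $A\subseteq\E$. A \textbf{level vector} on $A$ is a vector $\ba$ of integers $0\leq a_v\leq w_v$, for $v\in A$. Its \textbf{flat} $I_\ba\subseteq V_A$ is the span of the $\xi_{v,j}$ with $j\leq a_v$. For a flat $I$, put $T(I):=\{v\in A\mid\partial\bar W_v\subseteq\bar I\}$.
\end{definition}

\begin{lemma}\label{flats}
Let $I=I_\ba$ and $T=T(I)$.
\begin{enumerate}
\item For $v\in A\setminus T$, we have $\bar\xi_{v,j}\in\bar I$ if and only if $j\leq a_v$. So $a_v$ is determined by $I$.
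\item The $\xi_{v,j}$ with $v\in T$ and $j\leq a_v$ span $V_T$. A basis of $V_T$, together with the $\xi_{v,j}$ for $v\in A\setminus T$ and $j\leq a_v$, is a basis of $I$ and extends to a basis of $V_A$.
\item If $I'$ is a flat with $\bar I'\subseteq\bar I$, then $I'\subseteq I$.
\item If $\ba(B)\leq f(B)$ for all $B\subseteq A$, then $\rk I=\ba(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of indices $(v,j)$ with $j\leq a_v$. If $v\in A\setminus T$, then by ($*$) no $\bar\xi_{v,j}$ lies in the span of the vectors indexed by $X\setminus\{(v,j)\}$. This proves (1). It also shows that $\bar I$ is the direct sum of the lines $\bar\Bbbk\bar\xi_{v,j}$, for $(v,j)\in X$ with $v\notin T$, and the span $U$ of the remaining vectors of $X$.

Suppose that some $\bar\xi_{u,l}$ with $u\in T$ had a nonzero component on the line indexed by $(v,j)$. Then $\bar\xi_{v,j}$ would lie in the span of the vectors indexed by $(X\setminus\{(v,j)\})\cup\{(u,l)\}$. This span lies in $\bar I$, so ($*$) would give $v\in T$, a contradiction. Hence $U=\bar V_T$. Since $V_T$ is a direct summand of $V_A$, Nakayama's lemma gives (2).

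Statement (3) follows by applying (1) and (2) to each generator of $I'$. For (4), note that $\rk I=f(T)+\ba(A\setminus T)\geq\ba(A)$.
\end{proof}

The \textbf{corank} of a flat $I\subseteq V_A$ is $f(A)-\rk I$.

\subsection{Layered complexes}

\begin{definition}
A \textbf{layered complex} over $R_A$ is a bounded complex $D$ of graded free modules with a finite homogeneous basis, each element of which is labeled by a flat. We require that the boundary of an element labeled $I$ involve only elements whose labels are contained in $I$.

For a downward closed family $\cF$ of flats, $D_\cF$ is the subcomplex spanned by the elements with labels in $\cF$. The \textbf{layer} $\gr_ID$ is the subquotient spanned by the elements labeled $I$. We call $D$ \textbf{pure} if, for every $I$,
\[
H_*(\gr_ID)\cong L_I\otimes_{\Sym(I)}R_A
\]
for some bigraded $\Sym(I)$-module $L_I$ of finite length.
\end{definition}

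\begin{lemma}\label{degen}
Let $D$ be pure. If $\cF'$ is downward closed, $I$ is maximal in $\cF'$, and $\cF=\cF'\setminus\{I\}$, then the sequences
\[
0\to H_i(D_\cF)\to H_i(D_{\cF'})\to H_i(\gr_ID)\to0
\]
are exact. Hence every $H_i(D_\cF)$ is a submodule of $H_i(D)$, and it has a filtration with quotients $H_i(\gr_JD)$, for $J\in\cF$.
\end{lemma}

\begin{proof}
We induct on $|\cF'|$. For $J\in\cF$, Lemma \ref{flats}(3) gives an element of $I$ whose reduction is not in $\bar J$. It is one of a set of variables presenting $R_A$ as a polynomial ring over $\Sym(J)$, so it is a nonzerodivisor on $H_*(\gr_JD)$. By induction, no nonzero element of $H_*(D_\cF)$ is killed by a power of $I$. On the other hand, a power of $I$ kills $H_*(\gr_ID)$. So the connecting homomorphisms vanish.
\end{proof}

Take a composition series of each $L_I$. This refines the filtration of $H_i(D)$ to one whose quotients, which we call \textbf{factors}, have the form $\Sym(\bar V_A/\bar I)(-m)$. Such a factor has \textbf{type} $(m,\delta)$, where $\delta$ is the corank of $I$. Its Hilbert series is $t^m/(1-t)^\delta$, which has degree $m-\delta$. Its only local cohomology is $H^\delta_\m$, and this vanishes in weights above $m-\delta$.

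For a bounded complex $Y$ of finitely generated graded free $R_A$-modules, let $\theta(Y)$ be the largest weight in which $H_*(Y\otimes_{R_A}\Bbbk)$ is nonzero, or $-\infty$ if there is none. It is unchanged by extending scalars to $R$. For a termwise split extension, $\theta$ is at most the larger of its values on the subcomplex and the quotient. Also $\theta(Y\otimes Y')\leq\theta(Y)+\theta(Y')$, because a bounded acyclic complex of free $\Bbbk$-modules is contractible.

\begin{lemma}\label{theta}
If $D$ is pure and $m$ is the largest weight occurring in $L_I$, then $\theta(\gr_ID)=m+\rk I$.
\end{lemma}

\begin{proof}
There is a spectral sequence from $\Tor_q^{\Sym(I)}(L_I,\Bbbk)$ to $H_*(\gr_ID\otimes\Bbbk)$. By the Koszul resolution, these groups vanish in weights above $m+\rk I$. In weight $m+\rk I$ they are nonzero exactly for $q=\rk I$, so no differential affects them.
\end{proof}

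\subsection{The complexes $D_A$}

Fix $v$ and omit it from the notation for the bases. Let $K_v$ be the Koszul complex of $\partial\colon W_v\to V_{\{v\}}$. It has a basis $x_Z$, for $Z\subseteq\{1,\dots,w_v\}$, in degree and weight $|Z|$. Its part in degrees at most $1$ is the subcomplex $C_{\{v\}}$. Let $\pi\colon K_v\to Q_v$ be the quotient by this subcomplex, and define
\[
(D_v)_q:=(K_v)_q\oplus(Q_v)_{q+1},\qquad\partial(x,y):=(\partial x,\pi x-\partial y).
\]
The inclusion $C_{\{v\}}\to D_v$ has acyclic cokernel, so it is a homotopy equivalence. A basis of $D_v$ consists of the $x_Z$, together with their images $y_Z$ for $|Z|\geq2$. The element $y_Z$ has degree $|Z|-1$ and weight $|Z|$.

Give every $x_Z$ the \textbf{level} $w_v$. Give $y_Z$ the level $a$, where $a+1$ is the second largest element of $Z$. Deleting one of the two largest elements of $Z$ lowers the level, and deleting any other element preserves it. So the differential does not raise levels, and the subquotient $\gr_aD_v$ of level $a$ is as follows.
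\begin{itemize}
\item For $a=w_v$, it is the Koszul complex on $\xi_{v,1},\dots,\xi_{v,w_v}$.
\item For $a<w_v$, it is a sum of $w_v-1-a$ copies of the Koszul complex on $\xi_{v,1},\dots,\xi_{v,a}$, shifted up by $1$ in degree and by $2$ in weight.
\end{itemize}

Put $D_A:=\bigotimes_{v\in A}D_v$, which is homotopy equivalent to $C_A$. Each basis element has a level vector $\ba$, and we label it by $I_\ba$. This makes $D_A$ a layered complex. Write $L^A:=H_*(\gr_{V_A}D_A)$ for the homology of its last layer, so that $L^\emptyset=\Bbbk$.

\begin{proposition}\label{pure}
The complex $D_A$ is pure. For a flat $I$ with $T=T(I)$, the module $L_I$ is a sum of copies of $L^T$, shifted up by $|A\setminus T|$ in degree and by $2|A\setminus T|$ in weight. Every factor of $H_i(D_A)$ has type $(m,\delta)$ with $i\leq m\leq2i$.
\end{proposition}

\begin{proof}
Filter $\gr_{V_T}D_T$ by level vectors. Each subquotient is a sum of Koszul complexes on spanning families of $V_T$, shifted up by $s$ in degree and $2s$ in weight, for some $s\geq0$. The $q$-th homology of such a Koszul complex, before shifting, has finite length and lies in weight $q$. Thus $L^T$ has finite length, and its part of degree $i=q+s$ lies in weights $q+2s\in[i,2i]$.

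Write $I=I_\ba$. By Lemma \ref{flats}, $I_\bb=I$ if and only if $b_v=a_v$ for all $v\in A\setminus T$ and the restriction of $\bb$ to $T$ has flat $V_T$. Hence
\[
\gr_ID_A=\gr_{V_T}D_T\otimes\bigotimes_{v\in A\setminus T}\gr_{a_v}D_v.
\]
For $v\in A\setminus T$ we have $a_v<w_v$. The forms in the Koszul complexes on the right are distinct polynomial variables over $R_T$, by Lemma \ref{flats}(2). So the homology is as claimed, with these forms acting by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Take $A=\E$ in Proposition \ref{pure}, and extend scalars to $S_G$ using Theorem \ref{adk}.
\end{proof}

\subsection{The bound $\sigma_G$}\label{upper}

Let $A\subseteq\E$ have $p\geq1$ elements. The homology of $D_A$ vanishes above degree $p$. Put $M=M_A:=H_p(D_A)$, which is the kernel of the top differential of $C_A$. Let $M_{\geq\delta}\subseteq M$ be the submodule given by the flats of corank at least $\delta$. Call a flat $J$ \textbf{exceptional} if it has corank one and $T(J)=\emptyset$.

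We would like every factor to satisfy $m-\delta\leq2p-2$. The next lemma locates the failures.

\begin{lemma}\label{failures}
We have $H^0_\m(M)=0$, and $H^1_\m(M)_n=0$ for $n\geq2p-1$. Every factor of $H_*(D_A)$ with $m-\delta>2p-2$ lies in degree $p$. It either has type $(2p,1)$ and comes from an exceptional flat, or has type $(2p-1,0)$.
\end{lemma}

\begin{proof}
Both $M$ and $(C_A)_p/M$ are submodules of free modules, so they have no $\m$-torsion. Hence $H^1_\m(M)$ embeds in $H^1_\m((C_A)_p)$, which vanishes in weights at least $p$. This proves the first statement. Since $M/M_{\geq1}=L^A_p$, the connecting map is an isomorphism
\begin{equation}\label{connect}
(L^A_p)_n\cong H^1_\m(M_{\geq1})_n\qquad(n\geq2p-1).
\end{equation}
The factors of $M_{\geq1}$ have $m-\delta\leq2p-1$. So $L^A_p$ vanishes in weights at least $2p$.

Apply this with $T(I)$ in place of $A$. By Proposition \ref{pure}, a factor of $M$ coming from a flat $I$ with $T(I)\neq\emptyset$ has $m\leq2p-1$. In particular this holds when $\delta=0$. All other factors of $M$ have $m=2p$, and the factors in degrees below $p$ have $m\leq2p-2$.
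\end{proof}

These two kinds of factors can be merged in pairs.

\begin{proposition}\label{repair}
There is a pure layered complex $D'_A$, homotopy equivalent to $C_A$, with the following properties.
\begin{enumerate}
\item For every flat $J$ we have $\theta(\gr_JD'_A)\leq\tau(A)$.
\item The flats that are neither exceptional nor equal to $V_A$ span the same labeled subcomplex in $D_A'$ as in $D_A$.
\item If $T(J)=\emptyset$, then $\gr_JD'_A$ is homotopy equivalent to a sum of shifts of the Koszul complex on a basis of $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be exceptional, and let $D_{\subseteq J}$ be the subcomplex of $D_A$ given by the flats contained in $J$. All these flats have $T=\emptyset$. So $D_{\subseteq J}$ is a free resolution, beginning in degree $p$, of a submodule $M_J\subseteq M$. Let $M_{<J}\subseteq M_J$ be the submodule given by the flats properly contained in $J$. Its factors have $m=2p$ and $\delta\geq2$, and
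\[
Y_J:=M_J/M_{<J}\cong(R_A/(J))(-2p)^{\nu}
\]
for some $\nu\geq0$. Here $R_A/(J)=\Bbbk[\eta]$, where $\eta\in V_A$ spans a complement of $J$.

For $n\geq2p-1$, Lemma \ref{failures} and the description of the factors of $M_{<J}$ give
\[
H^0_\m(M/M_J)_n\cong H^1_\m(M_J)_n\cong H^1_\m(Y_J)_n.
\]
This is $\Bbbk^\nu$ for $n=2p-1$, and zero for larger $n$. So there is a submodule $M'_J$ of $M$ containing $M_J$ with
\[
M'_J/M_J=H^0_\m(M/M_J)_{2p-1}\cong\Bbbk(-2p+1)^\nu.
\]
We make two observations about it.

First, $M'_J/M_{<J}\cong Y_J(1)$. Indeed, this module has no $\m$-torsion, because $H^0_\m(M'_J)=H^1_\m(M_{<J})=0$. The kernel of $\eta$ on it meets $Y_J$ trivially, so it has finite length and is zero. Thus $\eta$ embeds $M'_J/M_{<J}$ in $Y_J(1)$, and the two modules have the same Hilbert series.

Second, the natural map
\begin{equation}\label{match}
\bigoplus_{J\text{ exceptional}}M'_J/M_J\longrightarrow M/M_{\geq1}=L^A_p
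\end{equation}
is an isomorphism onto the part of weight $2p-1$. To see this, note that $M_{\geq1}/M_{\geq2}$ is the direct sum of the modules $H_p(\gr_JD_A)$ over the flats $J$ of corank one. By Lemma \ref{failures}, neither $M_{\geq2}$ nor the non-exceptional summands have local cohomology in weight $2p-1$. So the natural map
\[
\bigoplus_{J\text{ exceptional}}H^1_\m(M_J)_{2p-1}\longrightarrow H^1_\m(M_{\geq1})_{2p-1}
\]
is an isomorphism. The claim follows from \eqref{connect} and the naturality of connecting maps.

We now build $D'_A$. Let $F_J$ be the Koszul resolution of $M'_J/M_J$, beginning in degree $p$. The horseshoe lemma extends $D_{\subseteq J}$ to a resolution $D_{\subseteq J}\oplus F_J$ of $M'_J$. Since $D_A$ has no homology above degree $p$, the inclusion $D_{\subseteq J}\to D_A$ extends to a chain map on this resolution that induces $M'_J\subseteq M$.

Let $D_<$ be the subcomplex of $D_A$ given by all flats other than $V_A$. Attach every $F_J$ to it, labeling the new basis elements by $J$. We obtain a layered complex $D'_<$ and a chain map $\phi\colon D'_<\to D_A$ that extends the inclusion of $D_<$. Let $D'_A$ be the mapping cylinder of $\phi$, with every basis element outside $D'_<$ labeled by $V_A$. It is homotopy equivalent to $D_A$, and (2) holds by construction.

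At an exceptional flat $J$, the new layer resolves $M'_J/M_{<J}\cong Y_J(1)$. This gives (3), and its factors have type $(2p-1,1)$. At $V_A$, the new layer is the cone of $\phi$, which is quasi-isomorphic to the cone of $\bigoplus_JF_J\to\gr_{V_A}D_A$. By \eqref{match}, its homology is $L^A$ modulo the part of degree $p$ and weight $2p-1$. The other layers are unchanged. So $D'_A$ is pure, and by Lemma \ref{failures} all its factors satisfy $m-\delta\leq2p-2$. By Lemma \ref{theta}, this is (1).
\end{proof}

\begin{theorem}\label{bound}
For every $i$ we have $\deg h_i\leq\min\{2i,\sigma_G\}$.
\end{theorem}

\begin{proof}
The bound $2i$ follows from Proposition \ref{pure}. For the other bound, fix a partition $\cP$ of $\E$, and put $D':=\bigotimes_{P\in\cP}D'_P$. This complex is homotopy equivalent to $C$. A basis element has a tuple of labels $(J_P)$, and we label it by the flat $\sum_PJ_P$. This makes $D'$ a layered complex over $R$. We show that it is pure.

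Fix a flat $I\subseteq V$, let $T=T(I)$, and consider the tuples $(J_P)$ with sum $I$. By Lemma \ref{flats}(1), a level vector defining such a tuple has a prescribed entry $a_v$ at each $v\notin T$. There are three kinds of parts.
\begin{itemize}
\item Suppose $P\cap T=\emptyset$. Then $J_P$ is the same for all the tuples, so $\gr_{J_P}D'_P$ is a tensor factor of $\gr_ID'$. By Proposition \ref{repair}(3), we may replace it by a sum of shifted Koszul complexes on elements of $I$.
\item Suppose $P\subseteq T$. Then all entries of the differential of $D'_P$ lie in $R_P\subseteq\Sym(I)$.
\item Suppose $P$ meets $T$ but is not contained in it. Then $J_P\neq V_P$. Also $J_P$ is not exceptional, since otherwise $\bar J_P$ and $\partial\bar W_v$, for $v\in P\cap T$, would span $\bar V_P$, forcing $P\subseteq T$. By Proposition \ref{repair}(2), the entries that this part contributes to $\gr_ID'$ come from the complexes $D_v$ with $v\in P$. For $v\in T$ they lie in $\Sym(I)$. For $v\notin T$ they preserve the level $a_v$, so they are of the form $\pm\xi_{v,j}$ with $j\leq a_v$, and again lie in $I$.
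\end{itemize}
Hence $\gr_ID'$ is homotopy equivalent to $X\otimes_{\Sym(I)}R$, for a bounded complex $X$ of finitely generated graded free $\Sym(I)$-modules.

Now $\gr_ID'$ is filtered by the complexes $\bigotimes_P\gr_{J_P}D'_P$ with $\sum J_P=I$. Each of these becomes contractible after inverting any element of any $J_P$. So a power of $I$ kills $H_*(X)$, which therefore has finite length. Thus $D'$ is pure.

The same filtration and Proposition \ref{repair}(1) give $\theta(\gr_ID')\leq\sum_P\tau(P)$. By Lemma \ref{theta}, every factor of $H_*(D')$ satisfies $m-\delta\leq\sum_P\tau(P)-(E-1)$. So $\deg h_i$ satisfies this bound, and Lemma \ref{sigma} finishes the proof.
\end{proof}

Betti numbers do not change under field extension. So Theorem \ref{bound} and \eqref{range} prove Theorem \ref{main}(1).

\subsection{The top homology}\label{top}

In this section and the next, $\Bbbk$ is an infinite field. If $\emptyset\neq A\subseteq\E'$, then $f(A)\geq2$, and $M_A$ is the kernel of a map of free modules. So it is reflexive, of depth at least $2$, and $\pd M_A\leq f(A)-2$. We put $M_\emptyset=\Bbbk$.

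\begin{proposition}\label{tensor}
Let $A\subseteq\E'$. Then $\pd M_A\leq g(A)$, and for every optimal partition $\cP$ of $A$,
\[
(1-t)^{f(A)}h(M_A)=\prod_{P\in\cP}(1-t)^{f(P)}h(M_P).
\]
\end{proposition}

\begin{proof}
We induct on $|A|$. There is nothing to prove unless some optimal partition $\cP$ has at least two parts. Let $F$ be the tensor product over $R_A$ of the minimal free resolutions of the $M_P$. Its length is at most $\sum(f(P)-2)=g(A)$. So it suffices to show that $F$ resolves $M_A$.

Let $\fp$ be a prime of $R_A$, and put $B:=\{v\in A\mid\partial W_v\subseteq\fp\}$. For $v\in A\setminus B$, the complex $C_{\{v\}}$ localizes at $\fp$ to one homotopy equivalent to a free module in degree $1$. So $(M_P\otimes R_A)_\fp$ is a sum of copies of $(M_{P\cap B}\otimes R_A)_\fp$. By induction and Lemma \ref{dilworth}(2), $F_\fp$ is homotopy equivalent to a free complex in degrees $0,\dots,\lambda$, where
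\[
\lambda=\sum_Pg(P\cap B)\leq g(B).
\]
If $B=\emptyset$, then $\lambda=0$. Otherwise $\lambda\leq f(B)-2\leq\hgt\fp-2$.

We use the acyclicity lemma \cite[Lemme 1.8]{PS}: over a local ring of depth at least $\lambda$, a finite free complex in degrees $0,\dots,\lambda$ whose higher homology has finite length has no higher homology. Applied at a minimal prime of the support of $H_{>0}(F)$, it shows that $H_{>0}(F)=0$. The bound on $\lambda$ now shows that $H_0(F)_\fp$ has depth at least $\min\{2,\hgt\fp\}$ for every $\fp$. So $H_0(F)$ is reflexive.

The product map $H_0(F)=\bigotimes_PM_P\to M_A$ is an isomorphism at every prime with $B=\emptyset$, and in particular at every prime of height at most one. Both modules are reflexive, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{rigid}
Let $A\subseteq\E'$ have $p\geq1$ elements, and suppose that $g(A)=f(A)-2$. Then $\deg h(M_A)=2p-2$.
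\end{proposition}

\begin{proof}
Write $M=M_A$. We have $H^0_\m(M)=H^1_\m(M)=0$. By Proposition \ref{pure}, $H^j_\m(M)$ vanishes in weights above $2p-j$. By \eqref{serre}, it is enough to show that $H^2_\m(M)_{2p-2}\neq0$.

Take $\ba$ as in Lemma \ref{dilworth}(1). Then $\ba(A)=f(A)-2$, and $\ba(B)\leq f(B)-2$ for all nonempty $B\subseteq A$. In particular $a_v+2\leq w_v$. Lemma \ref{flats}(4) applies to $\ba$, and also to $\ba$ with any one entry increased by $2$. So $U:=V_A/I_\ba$ has dimension $2$, and for each $v$ the forms $\xi_{v,a_v+1}$ and $\xi_{v,a_v+2}$ map to a basis of $U$.

Let $D_U$ be the complex over $\Sym(U)$ built from the identity of $U$ in the same way that $D_v$ is built from $\partial\colon W_v\to V_{\{v\}}$. The maps $W_v\to U$ and $R_A\to\Sym(U)$ induce a chain map $\rho\colon D_A\to D_U^{\otimes p}$.

The module $H_p(D_U^{\otimes p})$ is the kernel of the top differential in the $p$-th tensor power of $U\otimes\Sym(U)(-1)\to\Sym(U)$. It has rank one and contains $\alpha^{\otimes p}$, where $\alpha$ is the Koszul relation between two basis vectors of $U$. The coordinates of $\alpha^{\otimes p}$ have no common factor. So this module is $\Sym(U)(-2p)$, generated by $\alpha^{\otimes p}$. The cycle $\bigotimes_vy_{\{a_v+1,a_v+2\}}$ of $D_A$ maps to a representative of a nonzero scalar multiple of this generator. Hence $\rho$ induces a surjection $M\to\Sym(U)(-2p)$.

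A basis element of $D_A$ whose flat has corank at least $3$ has a level vector $\bb$ with $b_v<a_v$ for some $v$. It then contains the exterior factor $x_{v,b_v+1}$, which maps to zero in $U$. So the surjection factors through $M/M_{\geq3}$. This module has dimension at most $2$, and $H^2_\m$ is right exact on such modules. Since $H^2_\m(\Sym(U)(-2p))_{2p-2}\neq0$, we get $H^2_\m(M/M_{\geq3})_{2p-2}\neq0$. Finally, the factors of $M_{\geq3}$ have $m-\delta\leq2p-3$, so $H^2_\m(M)_{2p-2}\cong H^2_\m(M/M_{\geq3})_{2p-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
A vertex $v\in\E\setminus\E'$ meets exactly two edges. One of them is a loop, and this loop occurs in no $\partial W_u$ with $u\neq v$. Hence $V=V_{\E'}\oplus\bigoplus_{v\notin\E'}V_{\{v\}}$, and
\[
h_{N_G}=h(M_{\E'})\prod_{v\notin\E'}h(M_{\{v\}})=h(M_{\E'})\prod_{v\notin\E'}\frac{(w_v-1)t}{1-t}.
\]
The last product has degree zero. Let $\cP$ be an optimal partition of $\E'$. Lemma \ref{dilworth}(2) and Propositions \ref{tensor} and \ref{rigid} give
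\[
\deg h_{N_G}=\sum_{P\in\cP}\tau(P)-f(\E').
\]
Extend $\cP$ to a partition of $\E$ by singletons, each of which has $\tau=f=1$. Lemma \ref{sigma} then shows that $\deg h_{N_G}\geq\sigma_G$. Equality holds by Theorem \ref{bound}, and we conclude by \eqref{range}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
A cycle that is not a loop is a union of two forests, which gives (1). A union of three edge-disjoint spanning trees has first Betti number $2N_G-2$, which gives (3).

If $G$ is a union of three forests, then $\sigma_G=\beta_1(G)$. Simple planar graphs have this property, by Euler's formula and the theorem of Nash-Williams. Such a graph has no loops, so $\E'=\E$ and $f(\{v\})=w_v$. Since $\sum_vw_v-(E-1)=\beta_1(G)$, the partition into singletons is optimal by Lemma \ref{sigma}. Finally $(1-t)^{w_v}h(M_{\{v\}})=(1-t)^{w_v}-1+w_vt$, so Proposition \ref{tensor} gives the formula in (2).
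\end{proof}

\subsection{Sharpness in every degree}\label{sharp}

\begin{lemma}\label{below}
If $i\geq1$, $N_G=i+1$ and $\sigma_G\geq2i-1$, then $\deg h_i=\sigma_G$.
\end{lemma}

\begin{proof}
Since $E\geq3N_G/2$, the right side of \eqref{euler} has degree at most $0$. The series $h_j$ with $j<i$ have degree at most $2i-2$, while $\deg h_{i+1}=\sigma_G>2i-2$. The claim follows from \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Take vertices $v_1,\dots,v_N$, join $v_j$ to $v_{j+1}$ by $k_j\in\{1,2,3\}$ edges, and attach three pendant edges to each $v_j$. The resulting graph $G'$ is a union of three forests, so $\sigma_{G'}=\sum(k_j-1)$. This can be any integer from $0$ to $2N-2$. For $s\leq2i-2$, take $N=i$ and apply Theorem \ref{main}(2). For $s=2i-1$ or $s=2i$, take $N=i+1$ and apply Lemma \ref{below}.

For $s>2i$, take $k_1=\dots=k_i=3$ and $k_{i+1}=1$, and choose $N$ and the remaining $k_j$ so that $\sigma_{G'}=s$. Let $A=\{v_1,\dots,v_{i+1}\}$, and let $A'$ be its complement in $\E$. Then $V=V_A\oplus V_{A'}$, so
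\[
h_i=\sum_jh(H_j(C_A))\,h(H_{i-j}(C_{A'})).
\]
For any $B$ and $j$, the limit of $t^{-2j}h(H_j(C_B))$ as $t\to\infty$ is the number of factors of type $(2j,0)$, and is therefore nonnegative. It equals $1$ for $j=0$. It is positive for $B=A$ and $j=i$, by Lemma \ref{below} applied to the graph obtained by cutting the edge $v_{i+1}v_{i+2}$ and keeping the side containing $A$. Hence $\deg h_i=2i$.
\end{proof}

\subsection{Integer coefficients}\label{integers}

\begin{proof}[Proof of Theorem \ref{integral}]
Fix a prime $\ell$ and $r\geq1$. Let $\Bbbk$ be the quotient by $\ell^r$ of the localization of $\Z[u]$ at the prime ideal $(\ell)$. It is Artinian and local, with infinite residue field. It is faithfully flat over $\Z/\ell^r$, and extension of scalars preserves lengths.

For (1), recall that $\Tor^{S_G}_j(\cH_i,\Z)$ is the $j$-th Koszul homology of $\cH_i$ with respect to the edges. For a factor of type $(m,\delta)$, extended to $S_G$, this Koszul homology lies in weight $m+j$. By Proposition \ref{pure}, it therefore vanishes in weights above $2i+j$ for $\cH_i$ with coefficients in $\Bbbk$, and hence in $\Z/\ell^r$.

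In each weight all the groups involved are finite, so inverse limits over $r$ are exact. Also $\varprojlim_rH_i(B_nG;\Z/\ell^r)=H_i(B_nG;\Z)\otimes\Z_\ell$. Thus for $n>2i+j$, the finitely generated group $\Tor_j^{S_G}(\cH_i,\Z)_n$ vanishes after tensoring with $\Z_\ell$. This holds for every $\ell$, so the group is zero.

For (2), let $c_{i,r}(n)$ be the number of summands $\Z/\ell^r$ in $H_i(B_nG;\Z)$, and put $\lambda_{i,r}:=\sum_{k\geq1}\min\{k,r\}\,c_{i,k}$. The universal coefficient theorem gives
\[
\len H_i(B_nG;\Z/\ell^r)=r\dim_\Q H_i(B_nG;\Q)+\lambda_{i,r}(n)+\lambda_{i-1,r}(n).
\]
By Theorem \ref{bound} and \eqref{range}, the left side and the first term on the right are polynomial for $n\geq\min\{2i,\sigma_G\}$. By induction on $i$, so is $\lambda_{i,r}$. Finally $c_{i,r}=2\lambda_{i,r}-\lambda_{i,r-1}-\lambda_{i,r+1}$, where $\lambda_{i,0}=0$.
\end{proof}

\section{Concluding remarks}\label{concl}

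Theorem \ref{main} determines $\max_in_i(G)$ for every graph, and the largest value of $n_i(G)$ for given $i$ and $\sigma_G$. It does not determine $n_i(G)$ for an individual graph when $i<N_G$, and that number can depend on the field. For example, $H_1(B_nK_{3,3};\Z)\cong\Z^4\oplus\Z/2$ for $n\geq2$ \cite{KP}. So $n_1(K_{3,3})$ is $1$ over $\Q$ and $2$ over $\F_2$.

\begin{question}
In characteristic zero, is there a combinatorial formula for $n_i(G)$ when $2\leq i<N_G$?
\end{question}

Theorem \ref{integral} also bears on the problem of finding finitely many graphs whose classes generate $\cH_i$ for all $G$ \cite[Section 1.2]{ADK3}. Such a list is known for $i=1$ \cite{KP}, and for $i=2$ among planar graphs \cite{AKn}. For each $i$, the theorem reduces this problem to the finitely many weights $i\leq n\leq2i$.

\begin{question}
Which classes in weights $2$, $3$ and $4$ are needed to generate $\cH_2$ for all graphs?
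\end{question}

\end{document}
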